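\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{iexample}[itheorem]{Example}
\theoremstyle{remark}
\newtheorem{iremark}[itheorem]{Remark}
\newtheorem{remark}[theorem]{Remark}

\title[Thresholds of Landau--Ginzburg models and rationality]{Log canonical thresholds of Landau--Ginzburg models and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Przyjalkowski proved that a general Fano threefold is rational exactly when all reducible fibers of its generic Landau--Ginzburg model have unipotent monodromy. We give a short proof that resolves no pencil and uses no Picard--Fuchs equation. A degree count on $\PP^1$ reduces unipotency to a bound on the log canonical threshold of the fiber, and this bound follows from the first terms of the quantum period modulo $2$, $3$, or $5$.
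\end{abstract}

\maketitle

\section{Introduction}

Under Mirror Symmetry a smooth Fano threefold $X$ corresponds to a Landau--Ginzburg model $w\colon Y\to\CC$, a family of K3 surfaces with smooth Calabi--Yau total space (see Section~\ref{s:models}). Much of the geometry of $X$ is visible in the singular fibers of $w$. For instance, their components count a Hodge number.

\begin{itheorem}[\cite{Prz13}, \cite{ChP25}]\label{t:hodge}
Let $(Y,w)$ be the anticanonical Landau--Ginzburg model of a smooth Fano threefold $X$, and let $w^{-1}(\lambda)$ have $\rho_\lambda$ irreducible components. Then $h^{1,2}(X)=\sum_{\lambda\in\CC}(\rho_\lambda-1)$.
\end{itheorem}

Katzarkov and Przyjalkowski~\cite{KP09} found that in Picard rank one the monodromy around the reducible fiber detects rationality. In higher rank the model depends on parameters, and their anticanonical value can be too special. Lee and Przyjalkowski showed that the criterion survives for generic values. The purpose of this paper is a simpler proof of their result.

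\begin{itheorem}[\cite{LP25}]\label{t:main}
Let $X$ be a general member of a family of smooth Fano threefolds, and let $w\colon Y\to\CC$ be its generic Landau--Ginzburg model. The following are equivalent.
\begin{enumerate}
\item The threefold $X$ is rational.
\item Either all fibers of $w$ are irreducible and reduced, or the monodromy on $H^2$ around each reducible fiber of $w$ is unipotent.
\end{enumerate}
\end{itheorem}

The first alternative in (2) implies the second, so we deal only with the second.

The proof in~\cite{LP25}, the only one known to us, resolves pencils of quartic surfaces family by family in order to find simple normal crossings. For the remaining families it uses Kulikov models, Picard--Fuchs equations, and isomonodromy. We work instead with one number, the log canonical threshold
$$
c(\lambda)=\lct\big(Y,w^{-1}(\lambda)\big)\in(0,1].
$$
The key statement is proved without distinguishing between families.

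\begin{itheorem}\label{t:gap}
Suppose that $-K_X$ is very ample and that $(Y,w)$ is generic. The monodromy around a reducible fiber $w^{-1}(\lambda)$ is unipotent if and only if $c(\lambda)>2/3$.
\end{itheorem}

Unlike unipotency, the inequality $c(\lambda)>2/3$ holds for all reducible fibers of the anticanonical models of rational threefolds, and it is an open condition. It is also easy to check. If $f$ is the Laurent polynomial of the model and a prime $p>k$ does not divide the constant term of $(f-\lambda)^k$, then $c(\lambda)\ge k/(p-1)$. For non-rational threefolds, one local computation gives a reducible fiber with a triple curve, so that $c(\lambda)\le2/3$.

\begin{iexample}\label{e:2-12}
The anticanonical model of the family 2-12 is given by
$$
f=\frac{(x+y)(y+z)(z+1)(x+1)}{xyz},
$$
and its reducible fiber lies over $0$. The constant term of $f^3$ is $164$, which is prime to $5$. So $c(0)\ge3/4$, and the generic model has unipotent monodromy around its reducible fibers. In fact $c(0)=3/4$, since the four planes meet at $(-1,1,-1)$. By Lemma~\ref{l:local}, this accounts for the failure of unipotency in the anticanonical model, observed in~\cite{LP25}.
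\end{iexample}

\begin{iremark}
Like~\cite{LP25}, we rely on the known list of rational Fano threefolds, on the construction of the models and their deformations, and on the positions of the reducible fibers of anticanonical models. We need no information about the singularities of these fibers.

Several of our tools are borrowed. The relation between thresholds and monodromy goes back to Varchenko~\cite{Va82}; for Calabi--Yau degenerations see~\cite{EFM18} and~\cite{HN18}. Inequality~\eqref{e:ranks} expresses extremality of a local system in the sense of Golyshev, see~\cite{CCGGK13}. We compare it with the degree of the discriminant of the Yukawa coupling, in the spirit of the Fuchs relation. The congruence test combines the arguments of Fedder~\cite{Fe83} and Hara--Watanabe~\cite{HW02} with Zhu's comparison of thresholds~\cite{Zh17}. The triple curve unifies the multiple components and the ``open book'' fibers of~\cite{KP09} and~\cite{LP25}. Related obstructions to rationality come from the quantum connection, see~\cite{CCKKM26} and the references there; we do not use them.
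\end{iremark}

In Section~\ref{s:models} we recall the models and relate thresholds to monodromy. Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}: rational threefolds and Theorem~\ref{t:gap} are treated in Subsection~\ref{ss:rational}, and non-rational threefolds in Subsection~\ref{ss:nonrational}. The numerical data are listed in Section~\ref{s:table}.

\section{Landau--Ginzburg models of Fano threefolds}\label{s:models}

We number the families as in~\cite{IP99}. A general member is non-rational precisely in the $17$ families
\begin{equation}\label{e:list}
\begin{gathered}
\text{1-1, 1-2, 1-3, 1-4, 1-5, 1-7, 1-11, 1-12, 1-13,}\\
\text{2-1, 2-2, 2-3, 2-5, 2-6, 2-8, 2-11, 3-1,}
\end{gathered}
\end{equation}
see~\cite[\S\S12.2--12.6]{IP99}. Among the other families, $29$ have $h^{1,2}>0$, and for all of these $-K_X$ is very ample.

\subsection{Toric Landau--Ginzburg models and their compactifications}

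The standard toric Landau--Ginzburg model of $X$ is a Laurent polynomial $f\in\ZZ[x^{\pm1},y^{\pm1},z^{\pm1}]$, defined up to mutations, whose Newton polytope contains the origin in its interior. These polynomials are listed in~\cite[Table~1]{Prz13} and~\cite{ChP25}. Adding a constant to $f$ only shifts the base of the family. We write $\varphi[g]$ for the constant term of $g$. If $\varphi[f]=0$, then $\sum\varphi[f^k]t^k$ is the regularized quantum period of $X$ computed in~\cite{CCGK16}.

\begin{theorem}[\cite{Prz13}, \cite{Prz17}, \cite{ChP25}]\label{t:compact}
There are open embeddings $(\CC^*)^3\subset Y\subset Z$, with $Z$ smooth and compact, such that $f$ extends to a K3 fibration $u\colon Z\to\PP^1$, the divisor $u^{-1}(\infty)$ is anticanonical, and $Y=u^{-1}(\CC)$. If $-K_X$ is very ample, then one can arrange the following.
\begin{enumerate}
\item The threefold $Z$ is projective, $H^3(Z,\QQ)=0$, and $u^{-1}(\infty)$ is a reduced, reducible, simple normal crossings divisor.
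\item In homogeneous coordinates on $\PP^3\supset(\CC^*)^3$, the function $f$ is the ratio of an integral quartic form and $x_0x_1x_2x_3$.
\end{enumerate}
\end{theorem}

For (2) see~\cite[\S1.4]{ChP25} and, in Picard rank one,~\cite[\S3]{Prz26}. The pair $(Y,w)$ with $w=u|_Y$ is the \emph{anticanonical} Landau--Ginzburg model. We put $F_\lambda=u^{-1}(\lambda)$ and $c(\lambda)=\lct(Z,F_\lambda)$ for all $\lambda\in\PP^1$.

The form $\Omega=\frac{dx\wedge dy\wedge dz}{xyz}$ generates $K_Y$. Indeed, $\Omega$ has poles only along toric valuations, and $f$ has a pole along each of them, so $\Omega$ is regular on $Y$. Since $K_Y\sim0$, its zero divisor is a sum of fibers. It is therefore empty, because every fiber meets the torus.

For a prime divisor $E$ on a birational model of the torus, put $A(E)=1+\ord_E\Omega$. Let $\lambda\in\CC$. If $\ord_E(f-\lambda)>0$, then $E$ has a center on $Y$, and $A(E)$ is its log discrepancy. Hence
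\begin{equation}\label{e:valuations}
c(\lambda)=\inf\left\{\frac{A(E)}{\ord_E(f-\lambda)}\ \middle|\ \ord_E(f-\lambda)>0\right\}.
\end{equation}
As $Y$ is smooth, the components of $F_\lambda$ are exactly the divisors in~\eqref{e:valuations} with $A(E)=1$. So thresholds and components do not depend on the compactification, and they are preserved by birational changes of variables preserving $\pm\Omega$, such as mutations. The same holds for the monodromy, since birational K3 surfaces are isomorphic.

\subsection{Deformed Landau--Ginzburg models}\label{ss:deformed}

We keep the setting of~\cite[\S2.2]{LP25}. Varying the coefficients of $f$ as in~\cite{DHKOP}, one obtains a smooth proper family of compactifications $u_b\colon Z_b\to\PP^1$, $b\in B$, in which the fiber at infinity deforms equisingularly. Its members are the \emph{deformed} Landau--Ginzburg models, and the description of thresholds and components above applies to them. We take for $B$ a small ball centered at the anticanonical parameter $o$, and \emph{generic} means outside a proper analytic subset. Shrinking $B$ is harmless, since in an irreducible algebraic family the topological type of $u_b$ is generically constant.

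We use two descriptions of this family.
\begin{itemize}
\item If $-K_X$ is very ample, it is versal: the Kodaira--Spencer map $T_oB\to H^1(Z_o,T_{Z_o})$ is surjective~\cite[Theorem~1.5 and Proposition~1.8]{DHKOP}.
\item For the eight families in the second line of~\eqref{e:list} it is given, as in~\cite{LP25}, by Givental's construction with free parameters. The polynomials are written out in Subsection~\ref{ss:nonrational}.
\end{itemize}
In Picard rank one there are no parameters.

\begin{lemma}\label{l:components}
The number $\sum_{\lambda\in\CC}(\rho_\lambda-1)$ does not depend on $b$. The set of pairs $(b,\lambda)\in B\times\PP^1$ for which $u_b^{-1}(\lambda)$ is reducible is closed.
\end{lemma}

\begin{proof}
Since $Z_b$ is rational, $H^2(Z_b,\QQ)=\operatorname{Pic}(Z_b)\otimes\QQ$. A numerically trivial line bundle on a K3 surface is trivial. So the kernel of the restriction from $H^2(Z_b,\QQ)$ to a smooth fiber is spanned by components of fibers. The only relations between them say that all fibers are linearly equivalent. Thus the kernel has dimension $1+\sum_{\lambda\in\PP^1}(\rho_\lambda-1)$. Both this dimension and $\rho_\infty$ are constant, which proves the first assertion.

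An irreducible fiber has a neighborhood in the total space that retracts onto it, and so has one-dimensional $H_4$. This neighborhood contains all nearby fibers. Components of one fiber have linearly independent classes, so the nearby fibers are irreducible.
\end{proof}

We also use that the threshold of $u_b^{-1}(\lambda)$ is a lower semicontinuous function of $(b,\lambda)$, see~\cite{DK01}.

\subsection{Thresholds and monodromy}\label{ss:local}

Fix a model and a local coordinate $t$ centered at $\lambda\in\PP^1$. Let $M=M_se^N$ be the Jordan decomposition of the monodromy around $\lambda$ on $H=H^2(F,\CC)$, where $F$ is a nearby smooth fiber. Write $H=H_1\oplus H_{\ne1}$ according to the eigenvalues of $M_s$. This decomposition is orthogonal for the intersection form $\langle\,,\rangle$. Put $r_\lambda=\rk(M-1)$. The form $\langle N\cdot,\cdot\rangle$ on $H_1$ is alternating, so it has even rank. Therefore
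\begin{equation}\label{e:r}
r_\lambda\ge\dim H_{\neq1},\qquad\text{and}\qquad r_\lambda\ge\dim H_{\ne1}+2\quad\text{if }N|_{H_1}\ne0.
\end{equation}

Dividing a generator $\Theta$ of $K_Z$ near $F_\lambda$ by $dt$, we get holomorphic $2$-forms $\omega$ on the nearby fibers. The Gauss--Manin connection $\nabla$ is regular and $M$ is quasi-unipotent, so the class of $\omega$ has a convergent expansion
\begin{equation}\label{e:expansion}
\omega=\sum_\alpha t^{\alpha}\,t^{-N/2\pi i}e_\alpha,\qquad M_se_\alpha=e^{-2\pi i\alpha}e_\alpha.
\end{equation}
Here the $e_\alpha$ are multivalued flat sections, and the rational numbers $\alpha$ are bounded below and have bounded denominators. The \emph{order} of a section of this form is the least $\alpha$ with $e_\alpha\neq0$.

\begin{lemma}[{cf.~\cite{Va82}, \cite[Theorem~A]{EFM18}}]\label{l:local}
\leavevmode
\begin{enumerate}
\item The order of $\omega$ is $c(\lambda)-1$. In particular, $e^{-2\pi ic(\lambda)}$ is an eigenvalue of $M$.
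\item If $F_\lambda$ is reducible and $c(\lambda)=1$, then $N|_{H_1}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ be the order of $\omega$. By Schmid's norm estimates~\cite[Theorem~6.6]{Sch73}, the Hodge metric in a flat frame is bounded above and below, on sectors, by powers of $|\log|t||$. So $\|\omega\|^2=\int\omega\wedge\overline\omega$ equals $|t|^{2\alpha}$ up to such factors. By Fubini's theorem, the integrals
$$
\int_{|t|<\varepsilon}|t|^{-2s}\|\omega\|^2\,|dt|^2\qquad\text{and}\qquad\int_{u^{-1}(|t|<\varepsilon)}|t|^{-2s}|\Theta|^2
$$
agree up to a constant factor. The supremum of the $s$ for which they converge is $\alpha+1$ for the first one and $c(\lambda)$ for the second one.

(2) The fiber is connected, so two of its components meet along a curve. A log canonical divisor has normal crossings in codimension two. Hence at a general point of this curve there are coordinates with $t=z_1z_2$, and $\omega$ is a unit times $dz_1\wedge dz_3/z_1$. It follows that $\|\omega\|^2\to\infty$ as $t\to0$. On the other hand, $\omega$ has order $0$ by (1). If $Ne_0=0$, then $\omega\to e_0$ along a ray, and $\|\omega\|^2=\langle\omega,\overline\omega\rangle$ stays bounded. So $Ne_0\ne0$.
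\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The rational case}\label{ss:rational}

Genericity is used only through the following bound.

\begin{proposition}\label{p:rank}
Suppose that $-K_X$ is very ample and that the model is generic. If $c(\lambda)>1/2$, then $r_\lambda\le2$.
\end{proposition}

\begin{proof}
We construct a meromorphic section of a line bundle on $\PP^1$ and show that its pole at each $\lambda$ has order exactly $r_\lambda$.

\smallskip
\emph{Step 1: the sum of the ranks.} Let $F$ be a smooth fiber of $Z=Z_b$. The image of $H^2(Z,\QQ)$ in $H^2(F,\QQ)$ is monodromy invariant, and it is non-degenerate by the Hodge index theorem. Its orthogonal complement defines a variation of Hodge structure $V$ containing $\omega$, which is a direct summand of $H^2$. Put $n=\rk V$, and let $j$ be the inclusion of the set of regular values of $u$ into $\PP^1$.

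By the Leray spectral sequence, $H^1(\PP^1,R^2u_*\QQ)$ is a subquotient of $H^3(Z,\QQ)=0$. It surjects onto $H^1(\PP^1,j_*V)$, because the map $R^2u_*\QQ\to j_*j^*R^2u_*\QQ$ is an isomorphism away from finitely many points. Hence $2n-\sum r_\lambda=\chi(\PP^1,j_*V)\ge0$, that is,
\begin{equation}\label{e:ranks}
\sum_{\lambda\in\PP^1}r_\lambda\le2n.
\end{equation}

\smallskip
\emph{Step 2: a determinant with $2n$ poles.} Now let both $b$ and $t$ vary, and choose $\omega$ holomorphic in $(b,t)$. For every vector field $\xi$ on $B\times\PP^1$ we have
\begin{equation}\label{e:isotropic}
\langle\omega,\omega\rangle=\langle\omega,\nabla_\xi\omega\rangle=0.
\end{equation}

At a smooth fiber $F$ of $Z=Z_o$, the classes $\nabla_\xi\omega$ span the $(n-2)$-dimensional space $(V_\CC\cap\omega^\perp)/\CC\omega\cong V^{1,1}$. This is~\cite[Theorem~1.5]{DHKOP}; we recall the argument, which follows Beauville~\cite{Be04}. The directions of $B$ span $H^1(T_Z)$, and $\partial_t$ spans $H^0(N_{F/Z})$, so together they span $H^1(T_Z(-\log F))$. Since $K_Z+F\sim0$, the restriction from this space to $H^1(T_F)$ is identified with the residue map $H^1(\Omega^2_Z(\log F))\to H^1(\Omega_F^1)$. Its image is the kernel of the Gysin map $H^{1,1}(F)\to H^{2,2}(Z)$, which is $V^{1,1}$.

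Moreover, $\nabla_{\partial_t}\omega\notin\CC\omega$ at a general fiber of $Z_o$. Otherwise the Hodge decomposition would be flat and the monodromy unitary, contrary to Lemma~\ref{l:local}(2) applied to $F_\infty$. So we can choose coordinate vector fields $\xi_1,\ldots,\xi_{n-3}$ on $B$ such that, with $\xi_0=\partial_t$, the Gram determinant
$$
G=\det\big(\langle\nabla_{\xi_i}\omega,\nabla_{\xi_k}\omega\rangle\big)_{0\le i,k\le n-3}
$$
is not identically zero on $\{b\}\times\PP^1$ for $b=o$, and hence for all $b$ near $o$.

Fix a generic $b_0$. Near $b_0$ the critical values of $u_b$ are pairwise distinct holomorphic functions of $b$. At each of them we choose the coordinate $t$ so that the critical value is $t=0$ for all $b$. Then~\eqref{e:expansion} holds with $e_\alpha$ holomorphic in $b$, and $G$ is meromorphic.

By~\eqref{e:isotropic}, multiplying $\omega$ by a function $\psi(b,t)$ multiplies $G$ by $\psi^{2(n-2)}$. Replacing $t$ by $t'(b,t)$ while keeping $\omega$ multiplies $G$ by $(\partial t/\partial t')^2$. Now $\omega$ is a local generator of $u_*K_{Z/\PP^1}\cong\mathcal O(1)$. So on $\{b_0\}\times\PP^1$ the functions $G$ glue to a non-zero meromorphic section of
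$$
K_{\PP^1}^{\otimes2}\otimes\mathcal O(1)^{\otimes-2(n-2)}\cong\mathcal O(-2n).
$$
Writing $d_\lambda=-\ord_\lambda G$, we get
\begin{equation}\label{e:poles}
\sum_{\lambda\in\PP^1}d_\lambda=2n.
\end{equation}

\smallskip
\emph{Step 3: $d_\lambda\le r_\lambda$ for every $\lambda$.} At a regular value $d_\lambda\le0=r_\lambda$. Let $\lambda$ be critical, and put $\delta=\dim H_{\ne1}$. For a section $\sigma$ of order greater than $-1$, denote by $\sigma^-\in H_{\ne1}$ the sum of its coefficients $e_\alpha$ with $-1<\alpha<0$, evaluated at $b_0$. Two terms of expansions~\eqref{e:expansion} pair to $t^{\alpha+\beta}\langle e_\alpha,e'_\beta\rangle$, which vanishes unless $\alpha+\beta\in\ZZ$. So for two such sections we have, at $b_0$,
\begin{equation}\label{e:residue}
\langle\sigma,\tau\rangle=\frac{\langle\sigma^-,\tau^-\rangle}{t}+\text{a holomorphic function}.
\end{equation}

By Lemma~\ref{l:local}(1), $\omega$ has order greater than $-1$ for every $b$. Hence so do
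$$
\sigma_0=t\nabla_{\partial_t}\omega,\qquad\sigma_i=\nabla_{\xi_i}\omega\quad(1\le i\le n-3).
$$
Their Gram determinant is $t^2G$, so~\eqref{e:residue} gives
\begin{equation}\label{e:bound}
d_\lambda\le2+\rk\big(\langle\sigma_i^-,\sigma_k^-\rangle\big).
\end{equation}
We compare this with~\eqref{e:r} in three cases.
\begin{itemize}
\item If $N|_{H_1}\neq0$, then $d_\lambda\le2+\delta\le r_\lambda$.
\item Suppose that $\omega^-\ne0$. By~\eqref{e:isotropic} and~\eqref{e:residue}, this vector is isotropic and orthogonal to all the $\sigma_i^-$. On its orthogonal complement in $H_{\ne1}$ the form has rank $\delta-2$. So $d_\lambda\le\delta\le r_\lambda$.
\item Suppose that $N|_{H_1}=0$ and $\omega^-=0$. Then $\nabla_{\partial_t}\omega$ itself has order greater than $-1$ at $b_0$. Using it in place of $\sigma_0$, we get $d_\lambda\le\delta\le r_\lambda$.
\end{itemize}

\smallskip
\emph{Step 4: conclusion.} By~\eqref{e:ranks}, \eqref{e:poles}, and Step 3, we have $d_\lambda=r_\lambda$ for all $\lambda$. Suppose that $c(\lambda)>1/2$. By semicontinuity and Lemma~\ref{l:local}(1), $\omega$ has order greater than $-1/2$ for all $b$ near $b_0$, and so do the $\sigma_i$. Then all $\langle\sigma_i,\sigma_k\rangle$ are holomorphic, and~\eqref{e:bound} gives $r_\lambda=d_\lambda\le2$.
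\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
If $M$ is unipotent, then $c(\lambda)=1$ by Lemma~\ref{l:local}(1). Conversely, let $c(\lambda)>2/3$. Then $r_\lambda\le2$ by Proposition~\ref{p:rank}. If $c(\lambda)=1$, then Lemma~\ref{l:local}(2) and~\eqref{e:r} give $H_{\ne1}=0$, so $M$ is unipotent.

It remains to exclude $2/3<c(\lambda)<1$. In this range the eigenvalue $\zeta=e^{-2\pi ic(\lambda)}$ is not real, and $|\zeta-1|^2<3$. Let $\Lambda=H^2(F,\ZZ)$ and $P=\Lambda\cap(M-1)\Lambda_\QQ$. Since $r_\lambda\le2$, the lattice $P$ is non-degenerate of rank two, $M$ acts on it with eigenvalues $\zeta,\overline\zeta$, and $M$ is the identity on $P^\perp$. An isometry of an indefinite plane has real eigenvalues, so $P$ is definite.

As $\Lambda$ is unimodular and $P$ is primitive, the orthogonal projection of $\Lambda$ to $P_\QQ$ is the dual lattice $P^*$. Hence $(M-1)P^*=(M-1)\Lambda\subset P$, and
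$$
\det P=[P^*:P]\le[P^*:(M-1)P^*]=|\zeta-1|^2<3.
$$
But $P$ is even and definite of rank two, so $\det P$ is positive and congruent to $0$ or $3$ modulo $4$. This is a contradiction.
\end{proof}

Next we bound the thresholds of the anticanonical model from below.

\begin{lemma}\label{l:congruence}
Let $f$ be as in Theorem~\ref{t:compact}(2), let $\lambda\in\ZZ$, let $p$ be a prime, and let $1\le k\le p-1$. If $p$ does not divide $\kappa=\varphi[(f-\lambda)^k]$, then $c(\lambda)\ge k/(p-1)$.
\end{lemma}

\begin{proof}
Write $f-\lambda=S/\mu$, where $\mu=x_0x_1x_2x_3$ and $S$ is an integral quartic form. The form $h=S^k\mu^{p-1-k}$ has degree $4(p-1)$, and its coefficient at $\mu^{p-1}$ is $\kappa$. We claim that $\lct(\mathbb A^4,h)\ge1/(p-1)$.

First we work over $\overline{\mathbb F}_p$. Let $\eta=dx_0\wedge\dots\wedge dx_3$, and let $C$ be the Cartier operator on rational $4$-forms. It preserves regularity on smooth varieties and satisfies $C(g^p\theta)=gC(\theta)$. It sends $\mu^{p-1}\eta$ to $\eta$, and it kills a monomial times $\eta$ unless all exponents are congruent to $-1$ modulo $p$. The only such monomial of degree $4(p-1)$ is $\mu^{p-1}$, so $C(h\eta)=\kappa\eta\ne0$.

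Let $E$ be a prime divisor over $\mathbb A^4$ with log discrepancy $a=1+\ord_E\eta$. If $h\eta$ vanished along $E$ to order at least $pa$, then $C(h\eta)$ would vanish to order at least $a$, which is false. So $\ord_Eh+a-1\le pa-1$, that is, $\ord_Eh\le(p-1)a$. This proves the claim in characteristic $p$.

By~\cite[Theorem~B]{Zh17}, Musta\c t\u a's formula
$$
\lct(\mathbb A^4,h)=\inf_{m\ge0}\frac{\operatorname{codim}\big(J_m,\mathbb A^{4(m+1)}\big)}{m+1},
$$
where $J_m$ is the $m$-th jet scheme of $\{h=0\}$, holds over every perfect field. The scheme $J_m$ is defined over $\ZZ$ by homogeneous equations, so its dimension cannot drop under reduction modulo $p$. Thus the claim holds over $\CC$ as well.

It follows that the pair $\big(\PP^3,\frac1{p-1}\{h=0\}\big)$ is log canonical. Its log discrepancy at a divisor $E$ equals $A(E)-\frac k{p-1}\ord_E(f-\lambda)$. Now apply~\eqref{e:valuations}.
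\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for rational $X$]
If $h^{1,2}(X)=0$, then $w$ has no reducible fibers by Theorem~\ref{t:hodge} and Lemma~\ref{l:components}.

Let $h^{1,2}(X)>0$, so that $-K_X$ is very ample. By Lemma~\ref{l:congruence} and Table~\ref{table}, every reducible fiber of $u_o$ over $\CC$ has threshold at least $3/4$. The fiber at infinity has threshold $1$. Consider the set of pairs $(b,\lambda)$ for which $u_b^{-1}(\lambda)$ is reducible and has threshold at most $2/3$. It is closed by Lemma~\ref{l:components} and semicontinuity, and it misses the compact set $\{o\}\times\PP^1$. So it is empty after shrinking $B$, and Theorem~\ref{t:gap} completes the proof.
\end{proof}

\subsection{The non-rational case}\label{ss:nonrational}

Put $\ell=1+x+y$ and $m=1+x+y+z$. Up to additive constants, the models of the families~\eqref{e:list} are the following, where the $q_i\in\CC^*$ are parameters.

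\smallskip
\emph{Group I.}
\begin{align*}
&\text{1-1:}\ \ \frac{m^6}{xyz}, &&\text{2-2:}\ \ \frac{q_1m^2}{x}+\frac{q_2m^4}{yz},\\
&\text{1-2:}\ \ \frac{m^4}{xyz}, &&\text{2-6:}\ \ m^2\Big(\frac{q_1}{xy}+\frac{q_2}z\Big),\\
&\text{1-3:}\ \ \frac{(x+1)^2(y+z+1)^3}{xyz}, &&\text{2-8:}\ \ m^2\Big(\frac{q_1z}{xy}+\frac{q_2}z\Big),\\
&\text{1-4:}\ \ \frac{(x+1)^2(y+1)^2(z+1)^2}{xyz}, &&\text{3-1:}\ \ m^2\Big(\frac{q_1}x+\frac{q_2}y+\frac{q_3}z\Big),\\
&\text{1-5:}\ \ \frac{(m+xy+xz+yz)^2}{xyz}.
\end{align*}

\emph{Group II.}
\begin{align*}
&\text{1-11:}\ \ z+\frac{\ell^6}{xy^2z}, &&\text{2-1:}\ \ z+\frac{\ell^6}{xy^2}\Big(\frac{q_1}z+q_2\Big),\\
&\text{1-12:}\ \ z+\frac{\ell^4}{xyz}, &&\text{2-3:}\ \ z+\frac{\ell^4}{xy}\Big(\frac{q_1}z+q_2\Big),\\
&\text{1-13:}\ \ z+\frac{\ell^3}{xyz}, &&\text{2-5:}\ \ z+\frac{\ell^3}{xy}\Big(\frac{q_1}z+q_2\Big),\\
& &&\text{2-11:}\ \ z+\frac{q_1\ell^3}{xyz}+\frac{q_2\ell^2}{y}.
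\end{align*}

\emph{Group III.}
$$
\text{1-7:}\ \ \frac{m^2}x+\frac{m(y+z+1)(z+1)^2}{xyz}.
$$

In Picard rank one these are the polynomials of~\cite{Prz13}. The others are Givental's models for the presentations of the threefolds as hypersurfaces in toric varieties, see~\cite{CCGK16}; compare~\cite[\S3.2]{LP25}, where partly different torus charts are used. In each case Givental's model has one linear constraint $\sum_{i\in I}v_i=1$, which we solve by $(v_i)_{i\in I}=(x,y,1)/\ell$ or $(x,y,z,1)/m$. For example, for a divisor of type $(2,2)$ in $\PP^2\times\PP^2$ the model is the function $v_3+v_6$ on
$$
\{v_1v_2v_3=q_1,\ \ v_4v_5v_6=q_2,\ \ v_1+v_2+v_4+v_5=1\},
$$
and the substitution gives the polynomial 2-6.

\begin{lemma}\label{l:triple}
For each of these polynomials $f$ and all values of the parameters, the fiber $F_0$ is reducible and $c(0)\le2/3$.
\end{lemma}

\begin{proof}
It is enough to find a smooth birational model of the torus and a point on it at which $\Omega$ generates the canonical sheaf and
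\begin{equation}\label{e:book}
f=s_1s_2(Ps_1+Qs_2),
\end{equation}
where $s_1,s_2$ are part of a coordinate system centered at the point and $P,Q$ are regular. Indeed, the divisors $s_1=0$ and $s_2=0$ then have $A=1$, so they are two components of $F_0$. The blow-up of $s_1=s_2=0$ gives a divisor with $A=2$ along which $f$ vanishes to order at least $3$. So $c(0)\le2/3$ by~\eqref{e:valuations}.

In Group II make the substitution $z\mapsto\ell z$, which preserves $\Omega$. Then every polynomial in Groups I and II has the form
$$
f=Pgz+\frac{Qg^2}{z},\qquad P,Q\in\CC[x^{\pm1},y^{\pm1},z].
$$
In Group II we have $P=1$ and $g=\ell$. In Group I we have $P=0$, and $g$ is $m$, $x+1$, or $m+xy+xz+yz$. In all cases there is a point with $g=z=0$, $y=1$, $x\ne0$, and $\partial g/\partial x\ne0$. Near it $\Omega$ is a unit times $dg\wedge dy\wedge dz/z$. Blow up the curve $g=z=0$, and take the chart $z=s_1$, $g=s_1s_2$. There $\Omega$ is a unit times $ds_1\wedge ds_2\wedge dy$, and $f$ has the form~\eqref{e:book}.

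In Group III the substitution $(x,y)\mapsto\big((z+1)x,(z+1)y\big)$ preserves $\Omega$ and gives
$$
f=\ell\,(z+1)\left(\frac{\ell}{x}+\frac{(y+1)(z+1)}{xyz}\right).
$$
This is~\eqref{e:book} at the point $(-2,1,-1)$ of the torus, with $s_1=\ell$ and $s_2=z+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for non-rational $X$]
By Lemmas~\ref{l:triple} and~\ref{l:local}(1), the fiber $F_0$ is reducible, and the monodromy around it has the eigenvalue $e^{-2\pi ic(0)}\ne1$.
\end{proof}

\begin{remark}
The proof also gives a criterion that needs no deformation. A general $X$ is rational if and only if every reducible fiber of its \emph{anticanonical} model has log canonical threshold greater than $2/3$.
\end{remark}

\section{The table}\label{s:table}

Table~\ref{table} covers the $29$ rational families with $h^{1,2}>0$. We normalize the standard polynomial by $\varphi[f]=0$. The second column lists all $\lambda\in\CC$ over which the anticanonical model has a reducible fiber. These fibers are located in~\cite{Prz13} for Picard rank one, and otherwise in the subsection of~\cite{ChP25} that carries the number of the family. The family 2-10 has two of them, and every other family has one. By 4-2 we mean the family of degree $28$.

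The numbers $a_k=\varphi[f^k]$ are coefficients of the regularized quantum periods of~\cite{CCGK16}; we list only those that are needed. The constant term $\kappa=\varphi[(f-\lambda)^k]$ equals
$$
-\lambda,\qquad\lambda^2+a_2,\qquad-\lambda^3-3\lambda a_2+a_3
$$
for $k=1,2,3$, respectively. In each row $p$ does not divide $\kappa$. So Lemma~\ref{l:congruence} gives $c(\lambda)=1$ in the first two blocks and $c(\lambda)\ge3/4$ in the third.

\begin{table}[ht]
\caption{Reducible fibers for rational Fano threefolds}\label{table}
\begin{tabular}{|l|r|r|r|c|r|}
\hline
Families & $\lambda$ & $a_2$ & $a_3$ & $(p,k)$ & $\kappa$\\
\hline
2-15, 2-19, 2-23, 2-25, 2-28 & $-1$ & & & $(2,1)$ & $1$\\
1-9, 2-9, 2-13, 3-6, 3-7 & $-3$ & & & $(2,1)$ & $3$\\
1-6, 2-7, 2-10 & $-5$ & & & $(2,1)$ & $5$\\
2-4 & $-7$ & & & $(2,1)$ & $7$\\
\hline
1-14 & $0$ & $8$ & & $(3,2)$ & $8$\\
2-18, 3-11 & $-2$ & $6$ & & $(3,2)$ & $10$\\
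2-16, 2-17, 4-2 & $-2$ & $10$ & & $(3,2)$ & $14$\\
4-1 & $-4$ & $12$ & & $(3,2)$ & $28$\\
2-14 & $-4$ & $16$ & & $(3,2)$ & $32$\\
1-8, 3-4 & $-4$ & $24$ & & $(3,2)$ & $40$\\
2-10 & $-4$ & $28$ & & $(3,2)$ & $44$\\
3-2 & $-6$ & $58$ & & $(3,2)$ & $94$\\
\hline
3-14 & $-2$ & $2$ & $18$ & $(5,3)$ & $38$\\
3-9 & $-2$ & $2$ & $36$ & $(5,3)$ & $56$\\
2-12 & $-2$ & $14$ & $72$ & $(5,3)$ & $164$\\
3-3 & $-4$ & $20$ & $132$ & $(5,3)$ & $436$\\
\hline
\end{tabular}
\end{table}

\end{document}
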